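\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,tikz}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Lb}{\Lambda^{\mathrm{b}}}
\newcommand{\Lm}{\Lambda^{\mathrm{mb}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[Naturality of $\SL_3$ quantum trace maps]{A short proof of the naturality of $\SL_3$ quantum trace maps}
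\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\SL_3$ quantum trace maps the stated $\SL_3$-skein algebra of a triangulated surface to a cube-root version of the Fock--Goncharov quantum torus. H.\,K.~Kim proved that the traces for different ideal triangulations are related by quantum cluster mutations. We give a short proof that starts from the defining properties of the trace. The problem reduces to one oriented arc around one corner of a quadrilateral, whose value is a triangular $3\times3$ matrix. A diagonal factor of this matrix carries all the cube roots and is preserved by the flip. The three entries above the diagonal are handled by a single rule, which splits a monomial in two or merges two monomials into one. The naturality of the quantum $\SL_3$-$\PGL_3$ duality map follows in a few lines.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
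\tableofcontents

\section{Introduction}

\subsection{Quantum $\SL_3$-$\PGL_3$ duality maps and changes of triangulation}

Let $\fS$ be a \emph{generalized marked surface}: a compact oriented surface with finitely many marked points deleted, at least one from each component and from each boundary circle. If there is no boundary, $\fS$ is a \emph{punctured surface}. To an ideal triangulation $\Delta$, Fock and Goncharov \cite{FG06,FG09a} attach a quiver $Q_\Delta$ and a quantum torus $\cX_\Delta$, which quantizes a chart on their moduli space of framed $\PGL_3$-local systems. A flip changes $Q_\Delta$ by four mutations, and compositions of quantum mutations give isomorphisms
\[
\Phi_{\Delta\Delta'}:\Frac(\cX_{\Delta'})\to\Frac(\cX_\Delta).
\]
Throughout, triangulations have no self-folded triangles.

For a punctured surface, Kim \cite{K20} constructed a quantum duality map $\mathbb{I}^q_\Delta:\mathscr{A}_{\SL_3,\fS}(\ZZ^T)\to\cX_\Delta$, which quantizes a basis of the regular functions on the moduli space. He later showed that it does not depend on $\Delta$.

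\begin{theorem}[application; \cite{K25}]\label{thm:application}
For any ideal triangulations $\Delta,\Delta'$ of a punctured surface, $\mathbb{I}^q_\Delta=\Phi_{\Delta\Delta'}\circ\mathbb{I}^q_{\Delta'}$.
\end{theorem}

\subsection{The naturality theorem for $\SL_3$ quantum trace maps}

Behind Thm.~\ref{thm:application} is a statement about the reduced stated $\SL_3$-skein algebra $\mathcal{S}(\fS)$. The \emph{quantum trace} of \cite{K20}, which extends work of Bonahon--Wong \cite{BW11} and Douglas \cite{D24}, is an algebra homomorphism $\Tr_\Delta:\mathcal{S}(\fS)\to\cZ_\Delta$. Here $\cZ_\Delta$ is obtained from $\cX_\Delta$ by adjoining cube roots of the generators. Cube roots need not mutate rationally, so one works in the skew field $\cK_\Delta\subset\Frac(\cZ_\Delta)$ generated by the \emph{balanced} monomials (Def.~\ref{def:balanced}). Our purpose is to give a simpler proof of the main theorem of \cite{K25}.

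\begin{theorem}[main theorem; Prop.~\ref{prop:Theta} and Thm.~\ref{thm:main}]\label{thm:intro}
Let $\Delta,\Delta'$ be ideal triangulations of a generalized marked surface. Composing cube-root quantum mutations along a sequence of flips gives an isomorphism $\Theta_{\Delta\Delta'}:\cK_{\Delta'}\to\cK_\Delta$, which extends $\Phi_{\Delta\Delta'}$ and is independent of the sequence. The quantum traces take balanced values, and
\[
\Tr_\Delta=\Theta_{\Delta\Delta'}\circ\Tr_{\Delta'}.
\]
\end{theorem}

The proof in \cite{K25} examines four kinds of arc in a quadrilateral, state by state. It shows that after two mutations their values are Laurent, multiplicity-free and $*$-invariant, and then appeals to the classical case. Balancedness of the values comes from a highest-term theorem, and the existence of $\Theta$ from a separate list of congruences. L\^e and Yu \cite{LY23} proved a naturality theorem for every $\SL_n$, with transition maps built from the traces themselves and not identified with mutations. Kim and Wang \cite{KW24} proved the statement with mutations for every $n$. Theirs is the closest earlier proof, and the simplest that we know of. It extends a theorem of L\^e and Yu to write the values of arcs as sums over paths in a network, and follows these sums through the flip by results of Schrader and Shapiro \cite{SS17}.

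We treat only $n=3$, and use none of these results. After cutting out the quadrilateral of a flip, the proof has three steps.
\begin{enumerate}
\item \emph{One arc suffices.} Once $q+q^{-1}$ is inverted, every web reduces to arcs that turn left around a corner. Each corner is an endpoint of one of the two diagonals, and the reverse flip is the inverse map. So only one corner has to be examined.
\item \emph{The cube roots separate off.} The matrix of values of this arc is a unipotent matrix without cube roots, times a diagonal matrix that commutes with the mutated variables. The diagonal exponents of the corners generate the balanced vectors modulo integer vectors. This gives both the balancedness of the trace and the existence of $\Theta$.
\item \emph{Three entries remain.} They are computed in full in \S\ref{subsec:corner}, using only the rule \eqref{eq:rule}.
\end{enumerate}
Consistency relations for the cube-root mutations need no further computation, since cube roots in a quantum torus are unique (Lem.~\ref{lem:roots}). The outside inputs to Thm.~\ref{thm:intro} are the defining properties of the trace (Thm.~\ref{thm:trace}), connectedness by flips, and standard facts on ordinary mutations (Prop.~\ref{prop:FG}).

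Several ideas are borrowed. Cutting down to a quadrilateral goes back to \cite{BW11} and is used in all the proofs above. Generation by corner arcs is known \cite{H23,LY23,K25}, and reversing a strand by a bigon is standard in the web calculus of \cite{Ku96}; we prove the weak form that we need. Mutation inside a fixed lattice is from \cite{FG09a}, and the group $\Lm$ of \S\ref{subsec:mutations} is from \cite{KW24}. The rule \eqref{eq:rule} also underlies \cite{SS17}. The diagonal and superdiagonal entries of our matrices correspond to the Cartan monomials and potentials of Goncharov and Shen \cite{GS19}. Ordering a twisted group ring by leading terms is classical \cite{N49}.

\section{$\SL_3$ quantum trace maps and corner matrices}

Put $R=\ZZ[\omega^{\pm1/2}]$ and $q=\omega^9$.

\subsection{Triangulations and webs}

Ideal triangulations are taken up to isotopy and contain the boundary arcs. As no triangle is self-folded, the three sides of a triangle are distinct arcs. A \emph{flip} replaces the common side of two triangles by the other diagonal, and is allowed when it creates no self-folded triangle. Any two triangulations are connected by such flips \cite[Cor.~6.7]{LF09}.

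Let $\mathbf{I}=(-1,1)$ be the interval of \emph{elevations}. A \emph{web} $W$ in $\fS\times\mathbf{I}$ is a framed oriented graph, with loops allowed, whose internal vertices are trivalent sinks and sources. Its endpoints lie over the boundary arcs, have upward framing, and have distinct elevations over each arc. A \emph{state} is a map $s:\partial W\to\{1,2,3\}$. The $R$-algebra $\mathcal{S}(\fS)$ is spanned by isotopy classes $[W,s]$ modulo local relations, and its product is stacking \cite{H23}, \cite[Def.~5.3]{K20}. We need only one relation. If $W_1$ is obtained by inserting a flat bigon into a strand of $W$, then
\begin{equation}\label{eq:bigon}
[W_1,s]=-(q+q^{-1})[W,s].
\end{equation}
The two edges of the bigon run from a source to a sink, so they point \emph{against} the original strand.

\subsection{Fock--Goncharov algebras}

A \emph{quiver} $Q$ is a finite set $\cV$ of nodes, some of them \emph{frozen}, with a skew-symmetric matrix $(\varepsilon_{vw})$ that counts arrows $v\to w$. The entries lie in $\frac12\ZZ$, and are integers unless both nodes are frozen. We identify nodes with the basis vectors of $\ZZ^\cV\subset\Lambda=(\frac13\ZZ)^\cV$, and extend $\pair{v}{w}=\varepsilon_{vw}$ bilinearly. The algebra $\cZ_Q$ has an $R$-basis of Weyl-ordered monomials $\bX^a$, $a\in\Lambda$, with
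\[
\bX^a\bX^b=q^{\pair{a}{b}}\bX^{a+b}.
\]
The monomials with $a\in\ZZ^\cV$ span $\cX_Q$. Both algebras are Ore domains, and we put $\cF_Q=\Frac(\cX_Q)$. For a group $\ZZ^\cV\subset N\subset\Lambda$, let
\[
\cK(N)={\textstyle\sum_{a\in N}}\,\bX^a\cF_Q\ \subset\ \Frac(\cZ_Q).
\]
This is a ring, since conjugation by $\bX^a$ preserves $\cF_Q$. It is a domain of finite dimension over $\cF_Q$, and hence a skew field.

The quiver $Q_\Delta$ is glued from one piece for each triangle. Let $e_1,e_2,e_3$ be the sides of a triangle in clockwise order, with indices mod $3$. There are two nodes $u_\alpha,v_\alpha$ on $e_\alpha$, again in clockwise order, and one interior node $t$. The arrows are
\begin{equation}\label{eq:triangle}
u_{\alpha+1}\to v_\alpha\to t\to u_{\alpha+1},
\end{equation}
together with half-arrows from $u_\alpha$ to $v_\alpha$, which cancel on internal arcs. Nodes on boundary arcs are frozen. We shorten the subscript $Q_\Delta$ to $\Delta$.

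\begin{definition}[\cite{K20,K25}]\label{def:balanced}
A vector $a\in\Lambda$ is \emph{balanced} if in every triangle, and for every $\alpha$, the following numbers are integers:
\[
\text{(B1)}\ \ {\textstyle\sum_\beta} a_{u_\beta}\ \text{and}\ {\textstyle\sum_\beta} a_{v_\beta};\qquad
\text{(B2)}\ \ a_{u_\alpha}+a_{v_\alpha};\qquad
\text{(B3)}\ \ a_{v_\alpha}+a_{u_{\alpha+1}}-a_t.
\]
Balanced vectors form a group $\Lb_\Delta$. An element of $\cZ_\Delta$ is \emph{balanced} if all its exponents are. The \emph{balanced fraction algebra} is $\cK_\Delta=\cK(\Lb_\Delta)$.
\end{definition}

Suppose that $(\fS^\circ,\Delta^\circ)$ is obtained by cutting along some internal arcs of $\Delta$, and let $g:\cV^\circ\to\cV$ be the gluing map on nodes. The linear map $g^*:v\mapsto\sum_{g(w)=v}w$ is injective and preserves $\pair{\cdot}{\cdot}$. It therefore defines the \emph{cutting map} $i(\bX^a)=\bX^{g^*a}$, an embedding of algebras and of their skew fields of fractions. Since balancedness is checked in each triangle, $a$ is balanced if and only if $g^*a$ is.

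\subsection{The quantum trace}

Let $X_v$, $v\in\cV$, be commuting variables. For a Laurent polynomial $p$ in their cube roots and for $d\in\Lambda$, let $[p]_d\in\cZ_Q$ be the result of replacing each monomial $\prod_vX_v^{a_v}$ of $p$ by $\bX^{d+a}$. For matrices this is done entrywise. Put
\[
H(v,w)=(X_vX_w^2)^{-1/3}\begin{pmatrix}X_vX_w&0&0\\0&X_w&0\\0&0&1\end{pmatrix},\qquad
L(t)=X_t^{-1/3}\begin{pmatrix}X_t&1+X_t&1\\0&1&1\\0&0&1\end{pmatrix}.
\]
For a corner $c$ of a polygon, let $\gamma_c$ be the arc that cuts off $c$ and has $c$ on its left, at constant elevation and with upward framing. The \emph{corner matrix} $T_\Delta(c)$ has as its $(k,l)$ entry the quantum trace of $\gamma_c$ with initial state $k$ and terminal state $l$.

Before cutting along an arc, we always arrange that the web crosses it transversally, away from vertices, at distinct elevations and with upward framing. A state $s^\circ$ of the cut web is \emph{compatible} with $s$ if it extends $s$ and agrees on the two copies of each cut point.

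\begin{theorem}[{\cite[Thm.~5.8, Prop.~5.26, \S5.3]{K20}}]\label{thm:trace}
There are $R$-algebra homomorphisms $\Tr_\Delta:\mathcal{S}(\fS)\to\cZ_\Delta$, given on a disconnected surface by the tensor product over its components, with the following properties. All sums are over compatible states.
\begin{enumerate}
\item[(QT1)] If $W^\circ$ is obtained by cutting $W$ along internal arcs of $\Delta$, then
$i(\Tr_\Delta[W,s])=\sum_{s^\circ}\Tr_{\Delta^\circ}[W^\circ,s^\circ]$.
\item[(QT2)] For the corner $c$ of a triangle between $e_\alpha$ and $e_{\alpha+1}$,
\[
T_\Delta(c)=\big[H(u_\alpha,v_\alpha)\,L(t)\,H(v_{\alpha+1},u_{\alpha+1})\big]_0 .
\]
\item[(QT3)] Suppose that an arc parallel to a boundary arc cuts $\fS$ into a biangle $B$ and a copy of $\fS$, and cuts $W$ into $W_B$ and $W_0$. Then
$\Tr_\Delta[W,s]=\sum_{s^\circ}\Tr_B[W_B,s^\circ]\,\Tr_\Delta[W_0,s^\circ]$,
where the scalar $\Tr_B[W_B,s^\circ]\in R$ depends only on the stated web in $B$.
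\end{enumerate}
\end{theorem}

\subsection{Corner matrices of a quadrilateral}\label{subsec:matrices}

Number the corners of a quadrilateral clockwise by $c\in\ZZ/4$. Let $y_c$ and $z_c$ be the boundary nodes just before and just after $c$, and let $x_c$ be the unfrozen node nearest to $c$. Their commuting variables are written $Y_c,Z_c,X_c$. Let $\Delta$ have the diagonal $02$ (Fig.~\ref{fig:quiver}), and let $\Delta'$ have the diagonal $13$. Shifting all indices by $1$ exchanges $Q_\Delta$ and $Q_{\Delta'}$. By \eqref{eq:triangle}, the arrows at the unfrozen nodes of $Q_\Delta$ are
\begin{equation}\label{eq:arrows}
x_c\to x_{c+1}\ \ (\text{all }c),\qquad z_c\to x_c\to y_c\ \ (c\text{ even}),\qquad y_c,y_{c+1}\to x_c\to z_{c-1},z_c\ \ (c\text{ odd}).
\end{equation}

\begin{figure}[htbp]
\begin{tikzpicture}[scale=0.8,>=stealth,nd/.style={inner sep=1.3pt,fill=white,font=\small}]
\draw[gray!60] (0,3)--(3,0)--(0,-3)--(-3,0)--cycle (0,3)--(0,-3);
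\node[above] at (0,3) {$0$}; \node[right] at (3,0) {$1$};
\node[below] at (0,-3) {$2$}; \node[left] at (-3,0) {$3$};
\foreach \nm/\ix/\px/\py in {x/0/0/1,x/1/1/0,x/2/0/-1,x/3/-1/0,y/0/-1/2,z/0/1/2,y/1/2/1,z/1/2/-1,y/2/1/-2,z/2/-1/-2,y/3/-2/-1,z/3/-2/1}
  \node[nd] (\nm\ix) at (\px,\py) {$\nm_{\ix}$};
\foreach \sa/\sz in {x0/x1,x1/x2,x2/x3,x3/x0,z0/x0,x0/y0,z2/x2,x2/y2,y1/x1,y2/x1,x1/z0,x1/z1,y3/x3,y0/x3,x3/z2,x3/z3,z1/y1,z3/y3}
  \draw[->] (\sa)--(\sz);
\end{tikzpicture}
\caption{The quiver $Q_\Delta$ of a quadrilateral, without its half-arrows.}
\label{fig:quiver}
\end{figure}

For a corner $c$ of a triangle as in (QT2), define two vectors, the \emph{far row} $r=u_\alpha+t+v_{\alpha+1}$ and the \emph{near row} $n=v_\alpha+u_{\alpha+1}$. For a corner of a triangulated quadrilateral, define
\begin{equation}\label{eq:rows}
\begin{array}{lll}
r=z_{c-1}+x_{c-1}+x_{c+2}+x_{c+1}+y_{c+1},& n=y_c+x_c+z_c&\text{if the diagonal ends at }c,\\
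r=z_{c-1}+x_c+y_{c+1},& n=y_c+z_c&\text{otherwise.}
\end{array}
\end{equation}
These restrict to the rows of $c$ on each triangle that contains $c$, and to zero on a triangle that does not. In all cases put
\[
d_1(c)=\tfrac13(2r+n),\qquad d_2(c)=\tfrac13(n-r),\qquad d_3(c)=-\tfrac13(r+2n).
\]
The three vectors are congruent modulo $\ZZ^\cV$. A prime will indicate the same vectors for $\Delta'$.

Multiplying out (QT2) shows that the $(k,l)$ entry of a triangle's corner matrix is $[U_{kl}]_{d_l(c)}$, where $U$ is upper triangular with unit diagonal and
\begin{equation}\label{eq:Utriangle}
U_{12}=X_{u_\alpha}(1+X_t),\qquad U_{13}=X_{u_\alpha}X_{v_\alpha},\qquad U_{23}=X_{v_\alpha}.
\end{equation}
By (QT1) the same formula holds at a corner of a quadrilateral that lies in only one triangle. For the corner $0$ and the triangulation $\Delta'$ it gives
\begin{equation}\label{eq:Uprime}
U'_{12}=Z_3(1+X_0),\qquad U'_{13}=Z_3Y_0,\qquad U'_{23}=Y_0.
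\end{equation}
For $\Delta$, the arc $\gamma_0$ crosses both triangles, and (QT1) expresses $i(T_\Delta(0))$ as a product of two matrices of the form (QT2). After cutting, nodes of different triangles pair to zero, so this product can be computed in commuting variables. The two middle factors $H$ combine to the image of $H(x_2,x_0)$ under $g^*$. Thus
\[
T_\Delta(0)=\big[H(z_3,y_0)\,L(x_3)\,H(x_2,x_0)\,L(x_1)\,H(y_1,z_0)\big]_0 .
\]
Its entries are again $[U_{kl}]_{d_l(0)}$ with $U$ upper triangular with unit diagonal, and now
\begin{equation}\label{eq:U}
\begin{gathered}
U_{12}=Z_3(1+X_3+X_3X_2+X_3X_2X_1),\\
U_{13}=Z_3Y_0(1+X_0+X_0X_3+X_0X_3X_2),\qquad U_{23}=Y_0(1+X_0).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:lattice}
For a triangle or a quadrilateral, $\Lb_\Delta=\ZZ^\cV+\sum_c\ZZ\,d_2(c)$. In particular, the entries of the corner matrices are balanced.
\end{lemma}

\begin{proof}
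In a triangle, $d_2(c)$ equals $\frac13$ at $v_\alpha,u_{\alpha+1}$, equals $-\frac13$ at $u_\alpha,t,v_{\alpha+1}$, and vanishes on the third side. So it is balanced. The same follows for a quadrilateral by restricting to its triangles.

Conversely, let $a$ be balanced, and record its residue in $\frac13\ZZ/\ZZ$ at the clockwise first node of each side of the polygon. These residues determine $a$ modulo $\ZZ^\cV$: use (B2) on the sides, (B1) on the diagonal, and (B3) inside the triangles. Their sum is zero, by (B1) for each triangle and (B2) for the diagonal. The vector $d_2(c)$ has residues $-\frac13$ and $\frac13$ on the two sides at $c$, and zero on the others. Such families generate all families with sum zero.
\end{proof}

\section{Quantum coordinate changes for flips}

\subsection{Cube-root quantum mutations}\label{subsec:mutations}

For a quiver $Q$, let $\Lm_Q$ be the group of $a\in\Lambda$ such that $\pair{k}{a}\in\ZZ$ for every unfrozen node $k$. Then $\Lb_\Delta\subset\Lm_\Delta$. Indeed, by \eqref{eq:triangle}, $\pair{k}{a}$ is the difference of the two numbers (B1) if $k$ is inside a triangle, and the difference of two numbers (B3) if $k$ is on an internal arc.

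For $j\in\ZZ$ put $F^q(\xi;j)=\prod_{l=1}^{|j|}(1+q^{(2l-1)\operatorname{sgn}j}\xi)^{\operatorname{sgn}j}$. For a nonzero integer combination $f$ of unfrozen nodes, define
\[
A_f(\bX^a)=\bX^a\,F^q(\bX^f;\pair{f}{a}),\qquad a\in\Lm_Q .
\]
This is the usual conjugation by the quantum dilogarithm of $\bX^f$. It is multiplicative because $F^q(\xi;j+j')=F^q(q^{2j'}\xi;j)F^q(\xi;j')$. It is injective because it multiplies each summand $\bX^aR[\bX^{\pm f}]$ by a nonzero rational function of $\bX^f$. So it extends to $\cK(\Lm_Q)$, and replacing $F^q$ by $1/F^q$ gives its inverse. It preserves each $\bX^a\cF_Q$. Since $\bX^{a+f}=q^{\pair{f}{a}}\bX^a\bX^f$, we obtain the rule
\begin{equation}\label{eq:rule}
A_f:\quad
\begin{cases}
\bX^a\mapsto\bX^a&\text{if }\pair{f}{a}=0,\\
\bX^a\mapsto\bX^a+\bX^{a+f}&\text{if }\pair{f}{a}=1,\\
\bX^a+\bX^{a+f}\mapsto\bX^a&\text{if }\pair{f}{a}=-1.
\end{cases}
\end{equation}

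Let $Q'$ be the mutation of $Q$ at an unfrozen node $k$. The quiver mutation rule says exactly that the linear map
\[
m_k(k)=-k,\qquad m_k(v)=v+\max(\varepsilon_{vk},0)\,k\quad(v\neq k)
\]
is an isometry from the lattice of $Q'$ to that of $Q$. It preserves the integer span of the unfrozen nodes, so it maps $\Lm_{Q'}$ onto $\Lm_Q$. We let it act on monomials by $\bX^a\mapsto\bX^{m_ka}$.

\begin{definition}[\cite{K25,KW24}]
The \emph{cube-root quantum mutation} is the isomorphism
$\nu_k=A_k\circ m_k:\cK(\Lm_{Q'})\to\cK(\Lm_Q)$.
Its restriction $\mu_k:\cF_{Q'}\to\cF_Q$ is the quantum mutation of Fock and Goncharov. For a flip, with the nodes of its quadrilateral labelled as in \S\ref{subsec:matrices}, put
\[
\Theta_{\Delta\Delta'}=\nu_{x_0}\nu_{x_2}\nu_{x_3}\nu_{x_1},\qquad
\Phi_{\Delta\Delta'}=\mu_{x_0}\mu_{x_2}\mu_{x_3}\mu_{x_1}.
\]
For a sequence of flips, take the compositions of these maps.
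\end{definition}

The nodes $x_0,x_2,x_3,x_1$ are called $v_3,v_4,v_7,v_{12}$ in \cite{K25}. We use the following known facts about ordinary mutations.

\begin{proposition}\label{prop:FG}
\begin{enumerate}
\item Mutating $Q_\Delta$ at $x_0,x_2,x_3,x_1$, in this order, gives $Q_{\Delta'}$ \cite[\S10]{FG06}.
\item One has $\mu_k\mu_k=\mathrm{id}$, and $\mu_j\mu_k=\mu_k\mu_j$ if $\varepsilon_{jk}=0$ \cite[\S3]{FG09a}.
\item The map $\Phi_{\Delta\Delta'}$ for a sequence of flips depends only on $\Delta$ and $\Delta'$.
\end{enumerate}
\end{proposition}

For (3), the classical maps are transition maps between charts of a moduli space \cite{FG06,GS19}, and a mutation sequence that is classically periodic is also periodic after quantization \cite[Lem.~2.22]{FG09b}, \cite[\S3.4]{KN11}. (Taking the frozen nodes one at a time keeps the matrices integral.) We need (3) only to see that $\Theta_{\Delta\Delta'}$ is independent of the flip sequence.

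\begin{lemma}[uniqueness of cube roots]\label{lem:roots}
Cubing is injective on $\Frac(\cZ_Q)$. Hence two compositions of the maps $\nu_k$ and relabellings are equal whenever the corresponding compositions of the maps $\mu_k$ and relabellings are equal.
\end{lemma}

\begin{proof}
The elements $\omega^{j/2}\bX^a$ form a group and a $\ZZ$-basis of $\cZ_Q$. Order them by comparing first $a$, lexicographically, and then $j$. This order is invariant under left and right multiplication. Give a nonzero element of $\cZ_Q$ the sign of the coefficient of its largest term. The sign is multiplicative, so it extends to fractions. Sums of positive elements are positive, also for fractions, as one sees by taking a common denominator. Thus $\Frac(\cZ_Q)$ is an ordered skew field, and cubing is strictly increasing on it. For the second claim, $(\bX^a)^3=\bX^{3a}$ lies in $\cX_Q$, so the two images of $\bX^a$ have the same cube.
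\end{proof}

\subsection{The flip of a quadrilateral}

Let the surface be the quadrilateral of \S\ref{subsec:matrices}. At the moment when $x_c$ is mutated, its arrows are
\begin{equation}\label{eq:moment}
z_c,x_{c-1}\to x_c\to y_c,x_{c+1}\quad(c\text{ even}),\qquad
y_c,x_{c+1}\to x_c\to z_c,x_{c-1}\quad(c\text{ odd}).
\end{equation}
For even $c$ this is \eqref{eq:arrows}. For odd $c$, the mutations at $x_0,x_2$ reverse the $4$-cycle and cancel the arrows $x_c\to z_{c-1}$ and $y_{c+1}\to x_c$; the two arrows that they create between $x_1$ and $x_3$ cancel each other.

By Prop.~\ref{prop:FG}(2) and Lem.~\ref{lem:roots}, the order within each of the pairs $\{x_0,x_2\}$ and $\{x_1,x_3\}$ is therefore irrelevant, so $\Theta_{\Delta\Delta'}$ does not depend on which end of the diagonal is called $0$. The reverse flip uses the same pairs in the opposite order, so
\begin{equation}\label{eq:inverse}
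\Theta_{\Delta'\Delta}=\Theta_{\Delta\Delta'}^{-1}.
\end{equation}
Moving the isometries to the right by $m_kA_f=A_{m_kf}m_k$, we get
\begin{equation}\label{eq:Theta}
\Theta_{\Delta\Delta'}=A_{f_2}A_{f_0}A_{f_3}A_{f_1}M .
\end{equation}
Here $M$ is the product of the four isometries, and \eqref{eq:moment} gives
\begin{equation}\label{eq:M}
\begin{array}{lllll}
c\text{ even}:& f_c=x_c,& Mx_c=x_{c-1},& My_c=y_c,& Mz_c=z_c+f_c;\\
c\text{ odd}:& f_c=x_c+x_{c+1},& Mx_c=-f_c,& My_c=y_c+f_c,& Mz_c=z_c.
\end{array}
\end{equation}

\begin{lemma}\label{lem:rows}
For every corner $c$ and every $l$, we have $Md'_l(c)=d_l(c)$, and $d_l(c)$ is orthogonal to $x_0,x_1,x_2,x_3$.
\end{lemma}

\begin{proof}
It suffices to treat the two rows, and by the half-turn symmetry we may take $c=0,1$. By \eqref{eq:rows} and \eqref{eq:M}, the map $M$ sends the rows for $\Delta'$ to those for $\Delta$:
\begin{align*}
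c=0:&&z_3+x_0+y_1&\mapsto z_3+x_3+x_2+x_1+y_1,& y_0+z_0&\mapsto y_0+x_0+z_0,\\
c=1:&&z_0+x_0+x_3+x_2+y_2&\mapsto z_0+x_1+y_2,& y_1+x_1+z_1&\mapsto y_1+z_1.
\end{align*}
In Fig.~\ref{fig:quiver}, each $x_j$ has either no arrow joining it to the nodes of one of these four images, or exactly one incoming and one outgoing arrow. This is the orthogonality.
\end{proof}

\subsection{Flips on a general surface}

Given a flip on $\fS$, cut along all internal arcs except the flipped one. The result $\fS^\circ$ is a disjoint union of a quadrilateral $P$ and triangles. Its coordinate change $\Theta^\circ$ is \eqref{eq:Theta} on the nodes of $P$ and the identity on the other nodes. Let $i$ and $i'$ be the cutting maps for $\Delta$ and $\Delta'$.

\begin{proposition}\label{prop:Theta}
For a flip, $i\circ\Theta_{\Delta\Delta'}=\Theta^\circ\circ i'$. For any $\Delta$ and $\Delta'$, the map $\Theta_{\Delta\Delta'}$ restricts to an isomorphism $\cK_{\Delta'}\to\cK_\Delta$, which extends $\Phi_{\Delta\Delta'}$ and does not depend on the flip sequence.
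\end{proposition}

\begin{proof}
Suppose that $g^*$ preserves the pairings at some stage of the four mutations, as it does at the start, and let $k=x_c$ be the next node. By \eqref{eq:moment}, the only boundary nodes adjacent to $k$ in $\fS^\circ$ are $y_c$ and $z_c$. These are not glued to each other. Otherwise the two sides of $P$ at $c$ would be the same arc, and one of $\Delta,\Delta'$ would have a self-folded triangle. Hence the sum $\varepsilon_{vk}=\sum_{g(w)=v}\varepsilon^\circ_{wk}$ has at most one nonzero term, and $g^*m_k=m_k^\circ g^*$. It follows that $g^*$ preserves the pairings at the next stage. Also $g^*k=k$, so the cutting map intertwines $A_k$ and $A_k^\circ$. This proves the first claim, together with $g^*M=M^\circ g^*$ for the products $M,M^\circ$ of the four isometries.

By Lem.~\ref{lem:lattice} and Lem.~\ref{lem:rows}, $M^\circ$ is a bijection between the two groups of balanced vectors of $\fS^\circ$. Balancedness can be tested after applying $g^*$, so $M\Lb_{\Delta'}=\Lb_\Delta$. Since $\Theta_{\Delta\Delta'}$ maps $\bX^a\cF_{\Delta'}$ onto $\bX^{Ma}\cF_\Delta$, it maps $\cK_{\Delta'}$ onto $\cK_\Delta$. The same then holds for sequences of flips. The map extends $\Phi_{\Delta\Delta'}$ by definition, and is independent of the sequence by Prop.~\ref{prop:FG}(3) and Lem.~\ref{lem:roots}.
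\end{proof}

\section{Naturality under changes of triangulation}

\begin{theorem}[main theorem]\label{thm:main}
Let $\Delta,\Delta'$ be ideal triangulations of a generalized marked surface $\fS$, and let $(W,s)$ be a stated web in $\fS\times\mathbf{I}$. Then the quantum traces of $[W,s]$ are balanced, and
\[
\Theta_{\Delta\Delta'}(\Tr_{\Delta'}[W,s])=\Tr_\Delta[W,s].
\]
\end{theorem}

We first reduce webs to corner matrices, and then flip one corner matrix.

\subsection{Reduction to left-turning corner arcs}

\begin{lemma}\label{lem:generation}
Let $P$ be a triangle or a quadrilateral, and let $(W,s)$ be a stated web in $P\times\mathbf{I}$. There are an integer $m\ge0$ and a noncommutative polynomial $p$ over $R$ such that, for every triangulation $\Delta$ of $P$, the element $(q+q^{-1})^m\,\Tr_\Delta[W,s]$ is the value of $p$ at the entries of the matrices $T_\Delta(c)$.
\end{lemma}

\begin{proof}
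Join an interior point $o$ of $P$ to the corners by spokes that meet only at $o$. After an isotopy, $W$ avoids $\{o\}\times\mathbf{I}$ and passes over the spokes transversally at finitely many distinct points. Near each of these points we may take it to be a horizontal strand with upward framing.

Whenever a strand crosses the spoke to $c$ with $c$ on its right, insert a bigon whose two vertices lie on opposite sides of the spoke. The two new edges cross the spoke with $c$ on their left. By \eqref{eq:bigon}, $m$ such insertions multiply $[W,s]$ by $(-q-q^{-1})^m$. A small vertical isotopy now puts all the strands crossing the spokes at distinct constant elevations.

Let $P_0$ be a thin neighborhood of the spokes, bounded by one ideal arc parallel to each side of $P$. It is a copy of $P$, and its complement is a union of biangles. The part of the new web over $P_0$ is a stack of arcs $\gamma_c$. Apply (QT3) to each biangle, and use that $\Tr_\Delta$ turns stacking into multiplication. Neither the biangle scalars nor the stacking order depends on $\Delta$.
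\end{proof}

\subsection{The computation at one corner}\label{subsec:corner}

\begin{proposition}\label{prop:corner}
For every corner $c$ of a quadrilateral, $\Theta_{\Delta\Delta'}(T_{\Delta'}(c))=T_\Delta(c)$.
\end{proposition}

\begin{proof}
One of the two diagonals ends at $c$. By \eqref{eq:inverse} the claim is symmetric in $\Delta$ and $\Delta'$, so we may assume that $c=0$ in the notation of \S\ref{subsec:matrices}.

By Lem.~\ref{lem:rows}, $M$ sends $d_l'(0)$ to $d_l(0)$, and this vector pairs to zero with each $f_j$. This proves the claim for the diagonal entries, and the entries below the diagonal are zero. It also shows that, when we apply \eqref{eq:rule} to $[p]_{d_l(0)}$, the pairings can be computed from the monomials of $p$ alone. By \eqref{eq:arrows}, the pairings $\pair{f_j}{\cdot}$ that we need are
\[
\begin{array}{l|rrrrrr}
& z_3&y_0&x_0&x_1&x_2&x_3\\ \hline
f_1=x_1+x_2&0&0&-1&-1&1&1\\
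f_3=x_3+x_0&1&0&1&1&-1&-1\\
f_0=x_0&0&1&0&1&0&-1\\
f_2=x_2&0&0&0&-1&0&1
\end{array}
\]
We apply the five factors of \eqref{eq:Theta} to the entries \eqref{eq:Uprime}. The map $M$ fixes $z_3,y_0$ and sends $x_0$ to $x_3$. In the next table a polynomial $p$ for the entry $(k,l)$ stands for $[p]_{d_l(0)}$. The third column lists the pairings of $f_j$ with the terms of the previous line, in order.
\[
\begin{array}{c|c|c|l}
\text{entry}&\text{map}&\text{pairings}&\text{result}\\ \hline
(2,3)&M&&Y_0\\
&A_{f_1}&0&\text{unchanged}\\
&A_{f_3}&0&\text{unchanged}\\
&A_{f_0}&1&Y_0(1+X_0)\\
&A_{f_2}&0,0&\text{unchanged}\\ \hline
(1,3)&M&&Z_3Y_0\\
&A_{f_1}&0&\text{unchanged}\\
&A_{f_3}&1&Z_3Y_0(1+X_0X_3)\\
&A_{f_0}&1,0&Z_3Y_0(1+X_0+X_0X_3)\\
&A_{f_2}&0,0,1&Z_3Y_0(1+X_0+X_0X_3+X_0X_3X_2)\\ \hline
(1,2)&M&&Z_3(1+X_3)\\
&A_{f_1}&0,1&Z_3(1+X_3+X_3X_2X_1)\\
&A_{f_3}&1,0,0&Z_3(1+X_3X_0+X_3+X_3X_2X_1)\\
&A_{f_0}&0,-1,-1,0&Z_3(1+X_3+X_3X_2X_1)\\
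&A_{f_2}&0,1,0&Z_3(1+X_3+X_3X_2+X_3X_2X_1)
\end{array}
\]
The two terms with pairing $-1$ differ by $f_0$, so \eqref{eq:rule} merges them. The three final results are the entries \eqref{eq:U}.
\end{proof}

\subsection{Proof of the main theorem}

On a triangle, Lem.~\ref{lem:generation} and Lem.~\ref{lem:lattice} show that a nonzero scalar multiple of $\Tr_\Delta[W,s]$ is balanced. Such a scalar does not change which monomials occur, so $\Tr_\Delta[W,s]$ is balanced. For a general surface, cut along all internal arcs and use (QT1).

For naturality it suffices to treat one flip. On a quadrilateral, apply the $R$-algebra map $\Theta_{\Delta\Delta'}$ to the expression of Lem.~\ref{lem:generation} for $\Delta'$. By Prop.~\ref{prop:corner} the result is the same expression for $\Delta$, and we cancel $(q+q^{-1})^m$. Hence naturality holds on the surface $\fS^\circ$ of Prop.~\ref{prop:Theta}, whose other components are not affected by the flip. That proposition and (QT1) give
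\[
i\big(\Theta_{\Delta\Delta'}\Tr_{\Delta'}[W,s]\big)
=\sum_{s^\circ}\Theta^\circ\,\Tr_{(\Delta')^\circ}[W^\circ,s^\circ]
=\sum_{s^\circ}\Tr_{\Delta^\circ}[W^\circ,s^\circ]
=i\big(\Tr_\Delta[W,s]\big).
\]
As $i$ is injective, Thm.~\ref{thm:main} follows, and with it Thm.~\ref{thm:intro}. \qed

\begin{remark}
Cancelling $q+q^{-1}$ excludes no value of $q$. For a flip, $\Theta_{\Delta\Delta'}(\bX^a)$ expands as $\bX^{Ma}$ times a power series in $\bX^{x_0},\dots,\bX^{x_3}$. Its coefficients lie in $R$, because only series with constant term $1$ are inverted. So naturality for a flip is an identity of series over $R$. It survives the specialization of $\omega^{1/2}$ to any nonzero complex number, including a root of unity.
\end{remark}

\section{Consequence for the quantum duality maps}

Let $\fS$ be a punctured surface. An \emph{$\SL_3$-lamination} $\ell$ is represented by disjoint connected webs $W_j$ on $\fS$ with integer weights $k_j$. The weight is positive unless $W_j$ is a \emph{peripheral loop}, that is, a small loop around a puncture. In \cite[Thm.~5.83]{K20}, the element $\mathbb{I}^q_\Delta(\ell)$ is the product of the factors
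\[
(\Tr_\Delta[W_j])^{k_j}\quad(W_j\text{ not peripheral}),\qquad\qquad
\bX^{k_j\,\mathbf{a}_\Delta(W_j)}\quad(W_j\text{ peripheral}).
\]
Here $\mathbf{a}_\Delta$ is the vector of tropical coordinates \cite{DS24,K20}. For a loop with its puncture on the left, the restriction of $\mathbf{a}_\Delta$ to a triangle is the sum of $d_1(c)$ over the corners $c$ of that triangle at the puncture. For the opposite orientation, $d_1$ is replaced by $-d_3$. The set $\mathscr{A}_{\SL_3,\fS}(\ZZ^T)$ consists of the laminations with integer tropical coordinates, and for these $\mathbb{I}^q_\Delta(\ell)\in\cX_\Delta$ \cite{K20}.

\begin{proof}[Proof of Thm.~\ref{thm:application}]
Consider one flip. By Thm.~\ref{thm:main}, $\Theta_{\Delta\Delta'}$ matches the factors that are not peripheral. Let $W$ be a peripheral loop, and cut $\fS$ as in Prop.~\ref{prop:Theta}. By the restriction property stated after \eqref{eq:rows}, $g^*\mathbf{a}_\Delta(W)$ is the sum of $d_1(c)$, or of $-d_3(c)$, over the corners of $\fS^\circ$ at the puncture. The same holds for $\Delta'$. Lem.~\ref{lem:rows} and \eqref{eq:Theta} show that $\Theta^\circ$ matches the corresponding monomials, so Prop.~\ref{prop:Theta} gives $\Theta_{\Delta\Delta'}(\bX^{\mathbf{a}_{\Delta'}(W)})=\bX^{\mathbf{a}_\Delta(W)}$. Therefore $\Theta_{\Delta\Delta'}(\mathbb{I}^q_{\Delta'}(\ell))=\mathbb{I}^q_\Delta(\ell)$, and $\Theta_{\Delta\Delta'}$ agrees with $\Phi_{\Delta\Delta'}$ on $\cX_{\Delta'}$.
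\end{proof}

\begin{thebibliography}{FG09b}

\bibitem[BW11]{BW11} F. Bonahon and H. Wong, \emph{Quantum traces for representations of surface groups in $\SL_2(\mathbb{C})$}, Geom. Topol. \textbf{15} (2011), 1569--1615.

\bibitem[D24]{D24} D.C. Douglas, \emph{Quantum traces for $\SL_n(\mathbb{C})$: the case $n=3$}, J. Pure Appl. Algebra \textbf{228} (2024), 107652.

\bibitem[DS24]{DS24} D.C. Douglas and Z. Sun, \emph{Tropical Fock--Goncharov coordinates for $\SL_3$-webs on surfaces I: construction}, Forum Math. Sigma \textbf{12} (2024), e5.

\bibitem[FG06]{FG06} V.V. Fock and A.B. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006), 1--211.

\bibitem[FG09a]{FG09a} V.V. Fock and A.B. Goncharov, \emph{Cluster ensembles, quantization and the dilogarithm}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 865--930.

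\bibitem[FG09b]{FG09b} V.V. Fock and A.B. Goncharov, \emph{The quantum dilogarithm and representations of quantum cluster varieties}, Invent. Math. \textbf{175} (2009), 223--286.

\bibitem[GS19]{GS19} A.B. Goncharov and L. Shen, \emph{Quantum geometry of moduli spaces of local systems and representation theory}, arXiv:1904.10491.

\bibitem[H23]{H23} V. Higgins, \emph{Triangular decomposition of $\SL_3$ skein algebras}, Quantum Topol. \textbf{14} (2023), 1--63.

\bibitem[KN11]{KN11} R.M. Kashaev and T. Nakanishi, \emph{Classical and quantum dilogarithm identities}, SIGMA \textbf{7} (2011), Paper 102.

\bibitem[K20]{K20} H.K. Kim, \emph{$\SL_3$-laminations as bases for $\PGL_3$ cluster varieties for surfaces}, Mem. Amer. Math. Soc.; arXiv:2011.14765.

\bibitem[K25]{K25} H.K. Kim, \emph{Naturality of $\SL_3$ quantum trace maps for surfaces}, Quantum Topol. \textbf{16} (2025), 117--222; arXiv:2104.06286.

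\bibitem[KW24]{KW24} H.K. Kim and Z. Wang, \emph{Naturality of $\SL_n$ quantum trace maps for surfaces}, arXiv:2412.16959.

\bibitem[Ku96]{Ku96} G. Kuperberg, \emph{Spiders for rank $2$ Lie algebras}, Comm. Math. Phys. \textbf{180} (1996), 109--151.

\bibitem[LF09]{LF09} D. Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated surfaces, part II: arc representations}, arXiv:0909.4100.

\bibitem[LY23]{LY23} T.T.Q. L\^e and T. Yu, \emph{Quantum traces for $SL_n$-skein algebras}, arXiv:2303.08082.

\bibitem[N49]{N49} B.H. Neumann, \emph{On ordered division rings}, Trans. Amer. Math. Soc. \textbf{66} (1949), 202--252.

\bibitem[SS17]{SS17} G. Schrader and A. Shapiro, \emph{Continuous tensor categories from quantum groups I: algebraic aspects}, arXiv:1708.08107.

\end{thebibliography}

\end{document}
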